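# Stability of synchronized laser networks with arbitrary coupling phases: Role of the eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive stability conditions for the synchronization of any number of all-optically coupled lasers with arbitrary coupling phases. The established conditions use only the eigenvalues of the coupling matrix, and we show that they fail when the phases differ between links. For three lasers the exact master stability function needs one further real parameter, which for symmetric coupling is the Petermann factor. For every nondegenerate synchronized state, chaotic or not, and almost every spectrum, the transverse Lyapunov exponent grows logarithmically with this factor. Thus small eigenvalues never guarantee chaos synchronization. We give replacement conditions based on singular values, which hold for every network size and are sharp for continuous-wave states.

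## 1. Introduction

Semiconductor lasers that exchange light can follow one common chaotic trajectory, which is of interest for optical communication [1, 2]. Each link of such a network has a delay and an optical phase. Experiments show that the phases can decide whether the lasers synchronize [3], and the phases of individual links can now be programmed [4].

Flunkert and Schöll [5] developed the theory of these phases. They determined when two lasers have a synchronization manifold and discussed some larger networks. For stability they used the master stability function (MSF) [6] in its large-delay form [7, 8], which compares the eigenvalues of the coupling matrix with a critical radius.

Later work has kept eigenvalues as the deciding quantities. It includes rigorous large-delay results [9] and an MSF for heterogeneous networks [10], both for real coupling matrices. The MSF for matrix-weighted networks [11] assumes that the link rotations can be transformed away. For a real matrix the eigenvalues decide linear stability even when it is not diagonalizable [12]. It is also known that the MSF reduction can break down when two coupling layers do not commute [13, 14].

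In this work we show that a single layer of coherent optical links already behaves like two such layers, namely the coupling matrix and its complex conjugate. Our main result (R4) is that networks with identical, arbitrarily small transverse eigenvalues can synchronize stably or be arbitrarily unstable. It holds at every delay and applies to chaotic trajectories. The proof combines the subharmonicity of Lyapunov exponents [15] with a pairing of exponents caused by complex conjugation.

Section 2 recalls the earlier conditions and derives the exact transverse equation. Section 3 treats two lasers. Section 4 contains the main result and the new conditions for larger networks, and Sec. 5 concludes. All numerical values are evaluations of closed formulas.

## 2. Synchronization with complex coupling

We use the Lang–Kobayashi model of [5],

$$
\dot E_k=h\,[g(n_k,|E_k|^2)-1]E_k+\sum_{j=1}^N G_{kj}E_j(t-\tau),\qquad
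T\dot n_k=p-n_k-g(n_k,|E_k|^2)\,|E_k|^2, \tag{1}
$$

with $h=(1+i\alpha)/2$, $g(n,I)=(n+1)/(1+\mu I)$ and $\alpha,\mu,p,T,\tau>0$. The complex matrix $G$ contains the coupling strengths, the coupling phases and any constant phase shifts between the lasers.

With $e=(1,\dots,1)^T$, the conditions of [5] are

$$
\textbf{C1: } Ge=\sigma e,\qquad \textbf{C2: } |\gamma_j|<|\sigma|,\qquad \textbf{C3: } |\gamma_j|<r_0 .
$$

Here $\gamma_1,\dots,\gamma_{N-1}$ are the remaining, transverse eigenvalues of $G$, and $r_0$ is the critical radius of the MSF. For large delay, C2 is stated there to be necessary for chaos synchronization and sufficient on a periodic orbit. C3 is stated to be necessary and sufficient.

We assume C1 throughout. The synchronized solution $(E,n)$ then obeys Eq. (1) for one laser with feedback $\sigma$.

### 2.1. The transverse equation

Let $d=N-1$, and let $O$ be a real $N\times d$ matrix with orthonormal columns perpendicular to $e$. Put $\Gamma=O^TGO$. By C1 we have $O^TG=\Gamma O^T$, and the eigenvalues of $\Gamma$ are the $\gamma_j$. The transverse perturbations $\xi=O^T\delta E$ and $\eta=O^T\delta n$ obey

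$$
\begin{aligned}
\dot\xi&=h(g-1+Ig_I)\,\xi+hg_IE^2\,\bar\xi+hg_nE\,\eta+\Gamma\xi(t-\tau),\\
T\dot\eta&=-(g+Ig_I)(\bar E\xi+E\bar\xi)-(1+Ig_n)\,\eta ,
\end{aligned}\tag{2}
$$

where $I=|E|^2$ and subscripts denote partial derivatives. Since $\bar\xi$ appears, diagonalizing $\Gamma$ in a complex basis does not decouple Eq. (2).

We add the conjugate field equation and regard the three parts of $X=(\xi,\bar\xi,\eta)$ as independent complex vectors. This complexification preserves the Lyapunov exponents and gives

$$
\dot X=(A(t)\otimes 1)X+\operatorname{diag}(P,Q,0)\,X(t-\tau) \tag{3}
$$

with $P=\Gamma$ and $Q=\bar\Gamma$. The $3\times3$ matrix $A(t)$ depends only on the synchronized solution. We will study Eq. (3) for arbitrary complex matrices $P,Q$.

### 2.2. Lyapunov exponents

A *synchronized state* is an ergodic invariant probability measure of the single-laser equation with compact support and $E\not\equiv0$. This covers stationary, periodic and chaotic emission. We write $\langle\cdot\rangle$ for its average.

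Let $\Phi_t$ be the evolution operator of Eq. (3) on $\mathbb C^{3d}\times L^2([-\tau,0],\mathbb C^{2d})$, and put

$$
L_k(P,Q)=\lim_{t\to\infty}\frac1t\big\langle\ln\|\wedge^k\Phi_t\|\big\rangle=\lambda_1+\dots+\lambda_k . \tag{4}
$$

The exponents $\lambda_j\ge-\infty$ are the almost sure growth rates of the singular values of $\Phi_t$. Since $\Phi_\tau$ is compact, every finite exponent has finite multiplicity [16]. We denote their decreasing list by $\Sigma(P,Q)$ and the largest one by $\Lambda(P,Q)$. Stability always means linear transverse stability, that is,

$$
\textbf{C4: }\quad \Lambda(\Gamma,\bar\Gamma)<0 .
$$

Two lists with $d=1$ are special.

- $\Sigma(\sigma,\bar\sigma)$ contains the *longitudinal* exponents of the synchronized state. One of them is zero, because $\delta E=iE$ is a solution.
- $\Sigma(0,0)$ has three finite entries, the *instantaneous* exponents of $\dot U=AU$. We call the largest one $\lambda_0$. Weak chaos [8] means $\lambda_0<0$.

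We need three properties.

**(i)** Each $L_k$ is plurisubharmonic in the entries of $P$ and $Q$, where we allow the constant $-\infty$. Moreover,

$$
L_k\le k\Lambda,\qquad \Lambda\le C+\tau^{-1}\ln(1+\|P\|+\|Q\|). \tag{5}
$$

Indeed, during the first delay interval the delayed term involves only initial data, so $\Phi_\tau$ is affine in $(P,Q)$. This gives the bound on $\Lambda$ and shows that $\Phi_{j\tau}$ is a polynomial in $(P,Q)$. Hence $(j\tau)^{-1}\langle\ln\|\wedge^k\Phi_{j\tau}\|\rangle$ is plurisubharmonic. Along $j=1,2,4,\dots$ these functions decrease to $L_k$, and decreasing limits remain plurisubharmonic. This is the argument of [15].

**(ii)** A simultaneous similarity transformation of $P$ and $Q$ leaves $\Sigma$ unchanged. If both matrices are block triangular, $\Sigma$ is the union, with multiplicities, of the lists of the diagonal blocks.

The first claim and the block diagonal case follow from the definition. For two triangular blocks, multiply the off-diagonal block of both matrices by $c\in\mathbb C$. All pairs with $c\ne0$ are similar, so $L_k$ is constant for $c\neq0$. A subharmonic function equals the limit of its means over small circles, so $L_k$ has the same value at $c=0$.

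**(iii)** $\Sigma(P,Q)=\Sigma(\bar Q,\bar P)$. This holds because the isometry $(X_1,X_2,X_3)\mapsto(\bar X_2,\bar X_1,\bar X_3)$ maps the solutions of one equation to those of the other.

Suppose that $G$ is a real matrix times a common phase factor $e^{i\phi}$. By (ii), C4 then reduces to $\Lambda(\gamma_j,e^{-2i\phi}\gamma_j)<0$ for all $j$. This is the usual MSF, and it is the setting of [7]. General coupling phases lead out of this setting.

### 2.3. Continuous-wave states

For $E=\sqrt I\,e^{i\Omega t}$, put $w=\sigma e^{-i\Omega\tau}$ and $W=\Gamma e^{-i\Omega\tau}$. Equation (1) gives

$$
g=1-2\operatorname{Re}w,\qquad \Omega=\operatorname{Im}w-\alpha\operatorname{Re}w,\qquad I=\frac{p+1-g}{g(1+\mu)} .
$$

Every $w$ with $0<g<p+1$ occurs at every delay for a suitable feedback phase. When we vary $\tau$, we keep $w$ and $W$ fixed.

Substituting $\xi=Ez$ yields $\dot z=h\,\delta g-wz+Wz(t-\tau)$. For modes $e^{st}$ with $\operatorname{Re}s\ge0$, the carrier equation gives $\delta g=-H(s)(z+\tilde z)$, where $\tilde z$ is the conjugate component and

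$$
H(s)=\frac{gI\,[1+\mu(1+Ts)]}{(1+\mu I)(1+Ts)+I}=H_\infty+\frac{H_0-H_\infty}{1+T's}. \tag{6}
$$

Here $T'>0$, $H_0=g(p+1-g)/(p+1)$ and $H_\infty=\mu gI/(1+\mu I)<H_0$. In the closed right half-plane we therefore have $\operatorname{Re}H\ge H_\infty>0$ and $|H|\le H_0$.

Define

$$
Y(s)=\begin{pmatrix}s+w+hH&hH\\ \bar hH&s+\bar w+\bar hH\end{pmatrix}. \tag{7}
$$

The characteristic function is

$$
\chi(s,\zeta)=\det\!\big[Y\otimes1-\zeta\operatorname{diag}(W,\bar W)\big]
=\det\!\big[(Y_{11}-\zeta W)(Y_{22}-\zeta\bar W)-|h|^2H^2\big]. \tag{8}
$$

The state is stable exactly when $\chi(s,e^{-s\tau})$ has no zero with $\operatorname{Re}s\ge0$. We use two tests for instability, writing $s_{\min}$ for the smallest singular value.

**(iv)** If $\Gamma$ is symmetric and $s_{\min}(Y_{11}(0)-W)<|h|H_0$, the state is unstable at every delay.

For real $s\geq0$, the last matrix in Eq. (8) equals $BB^\dagger-|h|^2H^2$ with $B=Y_{11}-e^{-s\tau}W$. This Hermitian matrix has a negative eigenvalue at $s=0$ and is positive definite for large $s$. It is therefore singular at some $s>0$.

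**(v)** If $\chi(i\omega,\zeta_0)=0$ with real $\omega$ and $|\zeta_0|<1$, and if $\chi(i\omega,0)\ne0$, the state is unstable for all large delays.

This is the standard argument for the pseudo-continuous spectrum [17]. Choose $\omega_\tau\in(2\pi/\tau)\mathbb Z$ with $\omega_\tau\to\omega$. Then $\chi(i\omega_\tau+u/\tau,e^{-u})$ converges locally uniformly to $\chi(i\omega,e^{-u})$. The limit is not identically zero and has a zero with $\operatorname{Re}u>0$. Hurwitz's theorem gives an unstable root for all large $\tau$.

Our examples use the maximum gain mode, for which $w=|\sigma|\in(0,1/2)$. Replacing both $W$ and $\bar W$ by one scalar $x$ gives the characteristic function of the usual MSF,

$$
(s+w-\zeta x)(s+w+H-\zeta x).
$$

For $|x|<w$ it has no zero with $\operatorname{Re}s\geq0$ and $|\zeta|\le1$. For $|x|>w$, the argument of (v) applies with $\omega=0$. For $x=w$ and $\zeta=e^{-s\tau}$, its only root with $\operatorname{Re}s\ge0$ is the simple root $s=0$. The mode is thus a stable periodic orbit with $r_0=|\sigma|$. Both C2 and C3 predict stable synchronization on it for $|\gamma_j|<|\sigma|$.

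## 3. Two lasers

For two lasers $\Gamma$ is a number $\gamma$, and C4 reads $\Lambda(\gamma,\bar\gamma)<0$. Rotating $\gamma$ turns the two arguments in opposite directions, whereas the rotational symmetry found in [7] turns them together. The phase of $\gamma/\sigma$ therefore matters even at large delay.

### 3.1. Instability inside the critical circle

Test (iv) gives the following result directly.

**R1.** *A continuous-wave state of two lasers is unstable at every delay if*

$$
|W-w-hH_0|<|h|H_0 . \tag{9}
$$

For the maximum gain mode, this disc comes within $|w+hH_0|-|h|H_0$ of the origin. Since $\operatorname{Re}h<|h|$, that distance is less than $w$. Hence neither C2 nor C3 is sufficient.

Consider the closed-loop master–slave system, motif (b) of [5]. There $|\sigma|$ and $|\gamma|$ are the two feedback strengths, and $\arg(\gamma/\sigma)$ is the relative feedback phase $\Phi_{\rm rel}$. The parameters of [5] are $p=0.1$, $\alpha=4$, $|\sigma|=0.2$ and $|\gamma|=0.09$. They give

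$$
H_0=\tfrac3{11},\qquad w+hH_0\approx0.641\,e^{0.324\pi i},\qquad |h|H_0\approx0.562 .
$$

By Eq. (9), the maximum gain mode is unstable for $\Phi_{\rm rel}$ between about $0.17\pi$ and $0.47\pi$.

For these parameters, [5] reports poor synchronization between $0.2\pi$ and $0.5\pi$ although C1–C3 hold, and attributes it to multistability. The synchronized state in that simulation is chaotic, so R1 proves nothing about it. The agreement does suggest that the same instability is involved.

### 3.2. Stability outside the critical circle

C3 is not necessary either.

**R2.** *On the maximum gain mode, two lasers with $W=w-i\varepsilon$ are stable at every delay for all sufficiently small $\varepsilon>0$, although $|\gamma|>|\sigma|=r_0$.*

To prove this, put $b=s+w(1-\zeta)$. Equation (8) becomes

$$
\chi=b(b+H)+\alpha\varepsilon\zeta H+\varepsilon^2\zeta^2 .
$$

Suppose that $\chi=0$ with $\operatorname{Re}s\ge0$ and $|\zeta|\le1$. Then $\operatorname{Re}b\ge0$, so $|b+H|\ge H_\infty$ and $b=O(\varepsilon)$, uniformly in $s$ and $\zeta$. Inserting this estimate into $\chi=0$ gives $b=-\alpha\varepsilon\zeta+O(\varepsilon^2)$.

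From $w(1-\operatorname{Re}\zeta)\le\operatorname{Re}b=O(\varepsilon)$ we obtain $\operatorname{Re}\zeta=1-O(\varepsilon)$. Thus $\operatorname{Re}b=-\alpha\varepsilon+O(\varepsilon^2)<0$, which is a contradiction. ∎

## 4. Laser networks

For two lasers the complex number $\gamma$ still determines stability. We now show that from three lasers on, even the full complex spectrum does not. Sections 4.1 and 4.2 apply to arbitrary synchronized states.

### 4.1. Three lasers

For $\gamma_1\ne\gamma_2$ we can write

$$
\Gamma=\gamma_2+(\gamma_1-\gamma_2)\,q\ell^T,\qquad \ell^Tq=1,
$$

where $q$ and $\ell$ are the right and left eigenvectors for $\gamma_1$. We define $K=|\ell^T\bar q|^2$.

Reciprocal links between lasers that synchronize in phase give a symmetric $\Gamma$. In that case we can take $\ell=q$, and $K=\|q\|^4$ is the Petermann factor [18], which measures the non-orthogonality of the eigenvectors. The choice $q=(\cosh\theta,i\sinh\theta)^T$ gives $K=\cosh^2 2\theta$. Symmetric networks therefore realize every $K\ge1$ at fixed eigenvalues.

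For $v=(x_1,x_2,y_1,y_2)\in\mathbb C^4$ and $K\in\mathbb C$, consider

$$
P=x_2+(x_1-x_2)\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad
Q=y_2+(y_1-y_2)\begin{pmatrix}0&0\\K&1\end{pmatrix}. \tag{10}
$$

Put $F_k(v,K)=L_k(P,Q)$ and $F=F_1$. At $K=0$ both matrices are upper triangular. At $K=1$ they share the eigenvector $(1,-1)^T$. Property (ii) gives

$$
\Sigma(P,Q)=\begin{cases}\Sigma(x_1,y_2)\cup\Sigma(x_2,y_1),&K=0,\\[2pt]
\Sigma(x_1,y_1)\cup\Sigma(x_2,y_2),&K=1.\end{cases} \tag{11}
$$

**R3.** *Three lasers with $\gamma_1\neq\gamma_2$ have the transverse exponent*

$$
f(K)=F(\gamma_1,\gamma_2,\bar\gamma_1,\bar\gamma_2,K).
$$

*They synchronize stably if and only if $f(K)<0$.*

For the proof put $c=\ell^T\bar q$. There are three cases.

- If $q$ and $\bar q$ are independent and $c\ne0$, the pair $(\Gamma,\bar\Gamma)$ has the form (10) in the basis $(q,\bar q/c)$.
- If $c=0$, both matrices are diagonal in the basis $(q,\bar q)$, with the pairing in the first line of Eq. (11).
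- If $\bar q$ is parallel to $q$, then $K=1$ and $q$ is a common eigenvector. This gives the second line of Eq. (11). ∎

### 4.2. Chaos synchronization at fixed eigenvalues

Merge the longitudinal and the instantaneous exponents into one decreasing list. We call the synchronized state *degenerate* if this entire list consists of equal pairs, that is, $\lambda_1=\lambda_2$, $\lambda_3=\lambda_4$, and so on.

Degeneracy is a strong coincidence. A weakly chaotic state is nondegenerate as soon as its largest longitudinal exponent is simple. Any state is nondegenerate if no instantaneous exponent equals a longitudinal one, because the number of instantaneous exponents is odd.

**R4 (main result).** *Fix any delay and any nondegenerate synchronized state. For Lebesgue almost every $(\gamma_1,\gamma_2)\in\mathbb C^2$ there is a number $\beta>0$ such that*

$$
\lim_{R\to\infty}\frac1R\int_R^{2R}\left|\frac{f(K)}{\ln R}-\beta\right|dK=0 . \tag{12}
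$$

*For such a pair, any $N\ge3$ and any $\gamma_3,\dots,\gamma_{N-1}$, there are symmetric matrices $G$ with row sum $\sigma$ and transverse eigenvalues $\gamma_1,\dots,\gamma_{N-1}$ whose transverse exponent is arbitrarily large.*

In particular, the fraction of stable networks with $K\in[R,2R]$ tends to zero, however small the eigenvalues are. The proof has three steps. We use Liouville's theorem in the form that a subharmonic function on $\mathbb C$ which is bounded above is constant.

*Step 1: one spectrum.* Let $v_0=(\sigma,0,\bar\sigma,0)$. Suppose that $F(v_0,K)$ is bounded above for $K\in\mathbb C$. By Eq. (5), every $F_k(v_0,\cdot)$ is then bounded above, and hence constant. The whole list of exponents is thus the same at $K=1$ and at $K=0$. Equation (11) gives

$$
\Sigma(\sigma,\bar\sigma)\cup\Sigma(0,0)=\Sigma(\sigma,0)\cup\Sigma(0,\bar\sigma).
$$

By (iii), the two lists on the right are identical. The left side therefore consists of equal pairs, contrary to nondegeneracy. So $F(v_0,\cdot)$ is unbounded above.

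*Step 2: almost every spectrum.* We use two facts from pluripotential theory [19].

- Let $S\subset\mathbb C^m$ be bounded. Let $V_S$ be the supremum of all plurisubharmonic functions $u$ with $u\le0$ on $S$ and $u(v)\le\ln(1+\|v\|)+C_u$. If $S$ is not pluripolar, then $V_S$ is finite everywhere (Siciak's theorem).
- A pluripolar subset of $\mathbb C^m$ meets $\mathbb R^m$ in a set of $m$-dimensional Lebesgue measure zero.

For $M\in\mathbb N$, let $S_M$ be the set of all $v$ with $\|v\|\le M$ for which $F(v,\cdot)$ is bounded above. On $S_M$, Liouville's theorem and Eq. (5) give

$$
F(v,K)=F(v,0)\le B_M
$$

with a constant $B_M$ independent of $K$. For each fixed $K$, Eq. (5) also shows that $\tau[F(\cdot,K)-B_M]$ has the growth required in the definition of $V_{S_M}$. Therefore

$$
F(v_0,K)\le B_M+\tau^{-1}V_{S_M}(v_0)\qquad\text{for all }K\in\mathbb C .
$$

Step 1 forces $V_{S_M}(v_0)=\infty$, so $S_M$ is pluripolar.

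The physical spectra form the subspace $y_1=\bar x_1$, $y_2=\bar x_2$. It is the image of $\mathbb R^4$ under an invertible complex linear map of $\mathbb C^4$, so each $S_M$ meets it in a null set. Taking the union over $M$ shows that $f$ is unbounded above on $\mathbb C$ for almost every $(\gamma_1,\gamma_2)$.

*Step 3: real values of $K$.* For such a pair, $f$ is subharmonic and nonconstant, and $f(K)\le C+\tau^{-1}\ln(1+|K|)$. A subharmonic function with this growth has a Riesz measure $\varrho$ of finite total mass $\beta\le1/\tau$. It has the representation [20]

$$
f(K)=c_0+\int k(K,u)\,d\varrho(u),\qquad
k(K,u)=\begin{cases}\ln|K-u|,&|u|\le1,\\ \ln|1-K/u|,&|u|>1,\end{cases}
$$

with a constant $c_0$. Since $f$ is nonconstant, $\beta>0$.

Let $R\ge2$ and $R\le K\le2R$. Then $k\le\ln(1+2R)$ for all $u$, and $k\geq0$ for $|u|\le1$. For $|u|>1$ we have $k\ge\ln\big|1-K/|u|\big|$. The negative part of this lower bound is at most $\ln2$ if $|u|\ge4R$. Otherwise its mean over $[R,2R]$ is at most

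$$
\frac{|u|}{R}\int_0^2\big|\ln|1-t|\big|\,dt\le8 .
$$

The mean of $|k|/\ln R$ over $[R,2R]$ is therefore bounded uniformly in $u$ and $R$. For each fixed $u$, the ratio $k/\ln R$ tends to 1 uniformly on that interval. Dominated convergence gives Eq. (12).

Finally, let $\Gamma_K$ be the symmetric $2\times2$ matrix of Sec. 4.1, and put

$$
\Gamma=\Gamma_K\oplus\operatorname{diag}(\gamma_3,\dots,\gamma_{N-1}),\qquad
G=\frac\sigma N\,ee^T+O\Gamma O^T . \tag{13}
$$

This $G$ is symmetric, satisfies C1 and has the prescribed eigenvalues. By (ii), its transverse exponent is at least $f(K)$. By Eq. (12), $f$ is unbounded above on $[1,\infty)$. ∎

### 4.3. Conditions for networks of any size

A valid condition must control products of $\Gamma$ and $\bar\Gamma$. Their joint spectral radius [21] is

$$
\hat r(\Gamma)=\inf\,\max\{|\Gamma|,|\bar\Gamma|\},
$$

where the infimum runs over all operator norms induced by norms on $\mathbb C^d$. For real $\Gamma$ it equals $\max_j|\gamma_j|$. It never exceeds the largest singular value $\|\Gamma\|$. For symmetric $\Gamma$ it equals $\|\Gamma\|$, since $\hat r^2$ is at least the spectral radius of $\bar\Gamma\Gamma=\Gamma^\dagger\Gamma$.

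**R5.** *For every synchronized state with $\lambda_0<0$ there is a radius $r_1>0$, independent of $N$ and $\Gamma$, such that stability follows from*

$$
\textbf{C5: }\quad\hat r(\Gamma)<r_1 .
$$

For the proof, choose a norm in which $|\Gamma|,|\bar\Gamma|\le r\le1$. Measure $X$ by the largest norm of its three parts, and histories by the supremum. This does not change $\Lambda$, because $\Phi_\tau$ maps square-integrable histories boundedly to continuous ones. Use the row sum norm for $3\times3$ matrices, let $a$ bound $\|A(t)\|$, and let $U(t,t')$ be the propagator of $A$.

For an initial history of norm at most 1, Gronwall's inequality gives $|X(t)|\le e^{(a+1)t}$. Variation of constants then gives

$$
|X(t)-U(t,0)X(0)|\le re^{(a+1)t}.
$$

For $t-\tau\le t'\le t$ we also have $\|U(t',0)\|\le e^{a\tau}\|U(t,0)\|$. Subadditivity therefore yields, for every $t\ge\tau$,

$$
\Lambda(\Gamma,\bar\Gamma)\le\frac1t\Big\langle\ln\big(e^{a\tau}\|U(t,0)\|+re^{(a+1)t}\big)\Big\rangle . \tag{14}
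$$

At $r=0$ the right side tends to $\lambda_0$ as $t\to\infty$. Fix a time $t$ at which it is negative. By monotone convergence it remains negative for all $r$ below some $r_1\in(0,1]$. Equation (14) contains no other information about the network. ∎

Now take a nondegenerate weakly chaotic state and a typical spectrum with all $|\gamma_j|<r_1$. For $K=1$, the matrix $\Gamma$ in Eq. (13) is diagonal, and the network is stable by R5. For most large $K$ it is unstable by R4. *The eigenvalues and the synchronized trajectory are the same in both cases.*

For continuous-wave states the best radius for the singular values can be found explicitly. The argument is the small gain estimate for two uncertain blocks, familiar from robust control [22].

**R6.** *Consider a continuous-wave state with $\lambda_0<0$, that is, $\det Y(s)\ne0$ for $\operatorname{Re}s\ge0$. Every network satisfying*

$$
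\textbf{C6: }\quad\|\Gamma\|<r_*:=\min_{\omega\in\mathbb R}s_{\min}\big(Y(i\omega)\big)
$$

*is stable at every delay. For every $r>r_*$, some two-laser network with $|\gamma|=r$ is unstable at all large delays.*

The matrix $Y^{-1}$ is holomorphic in the closed right half-plane and vanishes at infinity. By the maximum principle, $\|Y^{-1}\|\le1/r_*$ there. Since $\|\zeta\operatorname{diag}(W,\bar W)\|<r_*$ for $|\zeta|\le1$, Eq. (8) has no zero. This proves the first claim.

For the second claim, take the minimizing $\omega$ and unit singular vectors with $Y\psi=r_*\varphi$. Because $|Y_{12}|=|Y_{21}|$, the matrices $Y^\dagger Y$ and $YY^\dagger$ have the same diagonal. Let $r^+$ be the larger singular value of $Y$. Their first diagonal entries give

$$
r_*^2|\psi_1|^2+(r^+)^2(1-|\psi_1|^2)=r_*^2|\varphi_1|^2+(r^+)^2(1-|\varphi_1|^2).
$$

If $r^+>r_*$, it follows that $|\psi_j|=|\varphi_j|$ for $j=1,2$. If $r^+=r_*$, then $Y/r_*$ is unitary, and we achieve the same by choosing an eigenvector for $\psi$.

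Hence $Y\psi=\operatorname{diag}(x,y)\psi$ with $|x|=|y|=r_*$. We can write $x=\zeta W$ and $y=\zeta\bar W$ with $|W|=r$ and $|\zeta|=r_*/r<1$. Test (v) completes the proof. ∎

Among all networks with a given $\|\Gamma\|$, two lasers with an unfavourable phase are thus the first to lose stability. For the parameters of Sec. 3.1 we obtain $r_*\le s_{\min}(Y(0))\approx0.079$, compared with $r_0=0.2$.

### 4.4. Coupling via two mirrors

The common mirror setup of [5] is called optimal there because all its transverse eigenvalues vanish. It has $\Gamma=0$, so it does synchronize whenever $\lambda_0<0$. The vanishing eigenvalues alone would not ensure this.

For $N\ge3$, superpose two couplings of the common mirror form,

$$
G_{kj}=\frac{\sigma+\kappa\,e^{2\pi i(k+j)/N}}{N}. \tag{15}
$$

The vector with entries $e^{2\pi ik/N}/\sqrt N$ is perpendicular to $e$, and the squares of its entries sum to zero. Thus C1 holds and $\Gamma=\kappa qq^T$ with $\|q\|=1$ and $q^Tq=0$. It follows that $\Gamma^2=0$, so the spectrum of $G$ is the same as for a single mirror.

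On the orthonormal pair $(q,\bar q)$, the matrix $Y_{11}(0)-W$ is triangular. Both diagonal entries are $Y_{11}(0)$, and the off-diagonal entry has modulus $|\kappa|$. The smaller singular value of this block is

$$
\sqrt{|Y_{11}(0)|^2+|\kappa|^2/4}-|\kappa|/2 .
$$

By test (iv), the maximum gain mode is unstable at every delay when

$$
|\kappa|>\frac{w(w+H_0)}{|h|H_0}. \tag{16}
$$

For the parameters of Sec. 3.1 this threshold is about $0.168$. A second path weaker than the first ($|\sigma|=0.2$) therefore destroys synchronization without moving any eigenvalue.

## 5. Conclusion and outlook

Coupling phases affect the stability of laser synchronization through the pair $(\Gamma,\bar\Gamma)$. For two lasers this makes the stability region depend on the relative phase, and the condition C3 of [5] is neither necessary nor sufficient. For three lasers with distinct transverse eigenvalues, one further real parameter completes the MSF. For three or more lasers in any nondegenerate state, no open condition on the eigenvalues guarantees stability. The joint spectral radius and the largest singular value give conditions that hold for every network size.

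Our results concern linear stability, and several questions remain open for chaotic states. Nondegeneracy is a hypothesis of R4, which we have not verified for a particular chaotic attractor. The proof gives no bound on the Petermann factor at which instability sets in, and the radius $r_1$ is not sharp. We have also not decided whether C2 remains necessary for chaos synchronization with complex coupling.

The proof of R4 uses only the structure of Eq. (3). It therefore extends to other coherently coupled oscillators, such as Stuart–Landau networks with link-dependent phases, under the same nondegeneracy hypothesis.
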